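\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qst}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\blin}{\beta^{\mathrm{lin}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}

\title[Minimal Betti Numbers of Syzygy Modules]{Herzog's Conjecture and the Minimal Betti Numbers in Linear Strands of Syzygy Modules}
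\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $0$. Herzog conjectured that the $i$th Betti number in a linear strand of length $p$ of a $k$th syzygy module is at least $\binom{p+k}{i+k}$, and McCullough found counterexamples with $k=p$. We show that for fixed $p$ and $i<p$ the true minimum grows linearly in $k$, while the conjectured bound has degree $p-i$. The upper bound comes from abelian varieties. The lower bound $\binom{p}{i}+k\binom{p}{i+1}$ holds over any field. We also show that Herzog's inequality fails whenever $i\le\min(k,p)-2$, and that this range is exact if $k\le 2$ or $k\ge p-1$. For $k=2$ and for $p=2$ we determine all of the minimal Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $K$, and let $M\ne0$ be a finitely generated graded $S$-module of initial degree $d$. The ranks in the linear strand of its minimal free resolution are
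\[\blin_i(M)=\dim_K\tor_i^S(M,K)_{d+i},\]
and the largest $i$ with $\blin_i(M)\neq0$ is the length of the strand. We call $M$ a $k$th syzygy module if there is an exact sequence $0\to M\to F_{k-1}\to\cdots\to F_0$ with each $F_j$ graded free of finite rank. Herzog asked whether the Koszul complex has the smallest linear strand among such modules.

\begin{conj}[Herzog \cite{Herzog}]\label{her}
A $k$th syzygy module $M$ whose linear strand has length $p$ satisfies
\[\blin_i(M)\ge\binom{p+k}{i+k}\qquad\text{for }0\le i\le p.\]
\end{conj}

\noindent The following is known.
\begin{enumerate}
\item The inequality holds for $k=0$ (Herzog \cite{Herzog}). It also holds for $k=1$, for $i=p-1$, and for multigraded modules (R\"omer \cite{Romer}).
\item It fails in characteristic $0$ for $k=p$ and $i\le p-2$. Adapting a construction of Iyengar--Walker \cite{IW}, McCullough \cite{McC} produced $p$th syzygy modules with linear resolution and Betti numbers $\binom{2p}{p+i}-\binom{2p}{p+i+2}$. The same numbers occur in work of Conca--Herbig--Iyengar \cite{CHI}.
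\item The number of generators can be lowered by factoring out a general free submodule, as in Bruns \cite{Bruns} and Tango \cite{Tango}.
\end{enumerate}

McCullough closes his paper by asking for the minimal Betti numbers of syzygy modules with linear resolution. Write $b_i(k,p)$ for the minimum of $\blin_i(M)$ over all $k$th syzygy modules, in any number of variables, whose linear strand has length $p$. Conjecture~\ref{her} predicts that $b_i(k,p)$ grows like $k^{p-i}$. Our main theorem shows that it has order exactly $k$ for every fixed $i<p$, and that modules with linear resolution achieve this order.

\begin{thm}\label{main}
Let $p\ge1$.
\begin{enumerate}
\item[(a)] There is a constant $C_p$ with the following property. If $K$ is algebraically closed of characteristic $0$ and $k\ge0$, then there is a $k$th syzygy module $M$ over $K[x_1,\dots,x_{p+k}]$ with a linear resolution of length $p$ and
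\[\sum_{i=0}^p\beta_i(M)\le C_p\,(k+p).\]
\item[(b)] Over any field, and for all $k\ge 0$ and $0\le i\le p$,
\[b_i(k,p)\ge\binom{p}{i}+k\binom{p}{i+1}.\]
\end{enumerate}
\end{thm}

The bound in (b) equals Herzog's when $k\le1$ or $i\ge p-1$, so it contains the results in (1) for standard graded modules. Our second theorem locates the failure of the conjecture and gives exact values.

\begin{thm}\label{range}
Let $K$ have characteristic $0$ and let $p\ge2$.
\begin{enumerate}
\item[(a)] If $0\le i\le\min(k,p)-2$, then $b_i(k,p)<\binom{p+k}{i+k}$.
\item[(b)] We have $b_0(2,p)=\binom{p+1}{2}+2$, and $b_i(2,p)=\binom{p+2}{i+2}$ for $1\le i\le p$.
\item[(c)] If $k\le p-1$, then $b_{p-2}(k,p)=\binom{p+k}{2}$. If $k\ge p$, then
\[b_{p-2}(k,p)\ge\binom{p+k}{2}-\binom{k-p+2}{2},\]
with equality when $k=p$ or $p=2$.
\end{enumerate}
The counterexamples and the stated exact values are all realized by modules with linear resolution.
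\end{thm}

Thus Conjecture~\ref{her} holds for a pair $(k,p)$ if and only if $\min(k,p)\le1$. If $k\le2$ or $k\ge p-1$, its $i$th inequality holds if and only if $i\ge\min(k,p)-1$. We do not decide the inequalities with $2\le k-1\le i\le p-3$, and we make no attempt to optimize $C_p$. The numbers in (c) are those found by Causin--Pirola \cite{CP} and Gonz\'alez-Alonso \cite{GA} as lower bounds for $h^{2,0}$ of varieties without higher irrational pencils, and the last step of our proof of (c) is taken from \cite{GA}.

Sections~\ref{counter} and~\ref{linear} contain the constructions. The lower bounds are proved in Sections~\ref{lower}--\ref{third}.

\section{The BGG Correspondence}\label{bgg}

Let $V$ be a $K$-vector space with basis $e_1,\dots,e_n$. Let $W=V^*$ have dual basis $x_1,\dots,x_n$, and put $S=\Sym W$ and $E=\wedge V$, with $\deg e_a=1$. To a finite dimensional graded $E$-module $D=D_0\oplus\cdots\oplus D_p$ the Bernstein--Gel'fand--Gel'fand correspondence \cite{EFS} attaches the linear complex
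\[\mathbf L(D):\quad 0\to D_0\otimes S(-p)\to D_1\otimes S(-p+1)\to\cdots\to D_p\otimes S\to0.\]
Its differential is multiplication by $\eps=\sum_a x_ae_a$, and we place $D_p\otimes S$ in homological degree $0$. For $v\in V\otimes\overline K$, let $H^a(D,v)$ be the cohomology in degree $a$ of multiplication by $v$ on $D\otimes \overline K$. The set
\[Z_a(D)=\{v\mid H^a(D,v)\ne0\}\]
is closed. The next criterion is familiar from generic vanishing theory (cf.\ \cite{LP}).

\begin{lem}\label{crit}
Let $n=p+k$ and $D_0\ne0$. If $\dim Z_a(D)\le a$ for $0\le a<p$, then $\mathbf L(D)$ is the minimal free resolution of a $k$th syzygy module $M$. In particular, $M$ has a linear resolution of length $p$ with $\beta_i(M)=\dim D_{p-i}$.
\end{lem}

\begin{proof}
Let $\mathfrak p\subset S$ be a prime of height $h$. Its zero set has dimension $n-h$, so it is not contained in $Z_a(D)$ for $a<\min(p,n-h)$. Hence $\mathbf L(D)\otimes\kappa(\mathfrak p)$ has no homology in degrees above $\max(0,h-k)$. Therefore $\mathbf L(D)_{\mathfrak p}$ is homotopy equivalent to a free complex of length at most $\max(0,h-k)\le h$.

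If $\mathbf L(D)$ had higher homology, the Peskine--Szpiro acyclicity lemma would give a contradiction at a minimal prime of its support. So $\mathbf L(D)$ resolves a module $M$, and $\pd M_{\mathfrak p}\le\max(0,h-k)$. This says that $\depth M_{\mathfrak p}\ge\min(k,h)$ for all $\mathfrak p$. By the theorem of Auslander--Bridger, this condition characterizes $k$th syzygy modules (see \cite{EG}, and \cite[Section 2]{Romer} for the graded case).
\end{proof}

One may prefer to require that $M$ be a $k$th syzygy in a \emph{minimal} resolution. For $p\ge1$ this is arranged by discarding a free summand, which can only lower $\beta_0$.

For the lower bounds we pass from $S$-modules to $E$-modules. Shift the grading so that $M$ has initial degree $0$, and put $T_i=\tor_i^S(M,K)_i$. The Koszul complex $\wedge W\otimes M$, whose differential $\partial$ is contraction with $\eps$, has no boundaries in this degree. Thus $T_0=M_0$, and for $i\ge1$ the space $T_i$ consists of the alternating maps $z\colon\wedge^iV\to M_0$ such that
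\begin{equation}\label{cycle}
\sum_a x_a\,z(e_a,v_2,\dots,v_i)=0\qquad\text{for all }v_2,\dots,v_i\in V.
\end{equation}
Contraction of $z\in T_i$ with $f\in\wedge^jV$ gives an element $fz\in T_{i-j}$.

\section{Counterexamples to Herzog's Conjecture}\label{counter}

In this section $K$ has characteristic $0$. As in \cite{IW,McC}, we use the hard Lefschetz property: multiplication by $\omega=e_1e_2+\cdots+e_{2m-1}e_{2m}$ on the exterior algebra of $e_1,\dots,e_{2m}$ is injective in degrees at most $m-1$. The same is then true after adjoining more exterior variables. The next theorem proves Theorem~\ref{range}(a). Its case $k=p$ is McCullough's example.

\begin{thm}\label{examples}
Let $m=\min(k,p)\ge2$. There is a $k$th syzygy module $M$ in $p+k$ variables with a linear resolution of length $p$ and
\[\beta_i(M)=\binom{p+k}{i+k}-\binom{k+m}{m-2-i}\qquad\text{for }0\le i\le p,\]
where the last term is $0$ for $i>m-2$.
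\end{thm}

\begin{proof}
Put $n=p+k\ge p+m$. Let $U$ be the span of the $p-m$ vectors $e_{2m+1},\dots,e_{p+m}$, and let $u$ be their product. Set $I=u\omega E$ and $D=E/(I+E_{>p})$. Let $\overline E=\wedge(V/U)$, an exterior algebra on $k+m$ variables. Multiplication by $u$ identifies $\omega\overline E$ with $I$. By the Lefschetz property, the surjection
\begin{equation}\label{lef}
u\omega\colon\overline E(-p+m-2)\to I
\end{equation}
is bijective in degrees at most $p+1$. So $\dim D_{p-i}$ is the asserted number.

It remains to check the hypothesis of Lemma~\ref{crit}. Let $v\ne0$ and $a<p$. Multiplication by $v$ is exact on $E$, so $H^a(D,v)\cong H^{a+1}(I,v)$. If $v\notin U$, then $v$ is exact on $\overline E$, and this group vanishes by \eqref{lef}. Hence $Z_a(D)\subseteq U$. If moreover $a\le p-m$, then $I_{a+1}=0$, so $Z_a(D)\subseteq\{0\}$. In every case $\dim Z_a(D)\le a$.
\end{proof}

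\begin{rmk}\label{classical}
The other examples needed for Theorem~\ref{range} are classical. Take $n=p+k$ and $D=E/(I+E_{>p})$ for a subspace $I\subseteq\wedge^pV$. Only $Z_{p-1}(D)$ needs to be examined in Lemma~\ref{crit}, and a vector $v\neq0$ lies in it exactly when $I\cap(v\wedge^{p-1}V)\ne0$.
\begin{enumerate}
\item The choice $I=0$ gives the truncated Koszul complex, which attains Herzog's numbers.
\item (Bruns \cite{Bruns}.) Let $k=2$ and let $I$ be general of dimension $p-1$. The subspace $v\wedge^{p-1}V$ has codimension $p+1$ in $\wedge^pV$, so meeting it is a condition of codimension $3$ on $I$. Hence $\dim Z_{p-1}(D)\le p-1$. We obtain $\beta_0=\binom{p+1}{2}+2$ and $\beta_i=\binom{p+2}{i+2}$ for $i\ge1$.
\item (Tango \cite{Tango}.) Let $p=2$. The decomposable bivectors form a cone of dimension $2k+1$, and a general $I$ of codimension $2k+1$ meets it only in $0$. The Betti numbers are $2k+1$, $k+2$, $1$.
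\end{enumerate}
\end{rmk}

\section{Betti Numbers of Linear Growth}\label{linear}

For Theorem~\ref{main}(a) we replace quotients of $E$ by global sections of Koszul complexes. We first reduce the problem to finding a variety all of whose subvarieties of small codimension have large linear span.

\begin{prop}\label{koszul}
Let $K$ be infinite and $n=p+k$. Let $X$ be a smooth, geometrically irreducible projective variety of dimension at least $p$, and let $A$ be an ample line bundle with $H^t(X,A^j)=0$ for all $t,j\ge1$. Suppose that, over $\overline K$, the restriction $H^0(X,A)\to H^0(Y,A|_Y)$ has rank at least $n$ for every irreducible subvariety $Y$ of codimension at most $p-1$. Then there is a $k$th syzygy module $M$ in $n$ variables with a linear resolution of length $p$ and
\[\beta_i(M)=\binom{p}{i}h^0(X,A^{p-i+1}).\]
\end{prop}

\begin{proof}
Over $\overline K$, call a tuple $(s_1,\dots,s_p)\in H^0(A)^{\oplus p}$ bad if its zero locus has codimension less than $p$. The bad tuples form a closed cone. Given a bad tuple, let $t$ be least such that the zero locus of $s_1,\dots,s_t$ has codimension less than $t$. Then $s_t$ vanishes on one of the finitely many components of the zero locus of $s_1,\dots,s_{t-1}$, each of which has codimension $t-1$. For fixed $s_1,\dots,s_{t-1}$, this confines $s_t$ to finitely many subspaces of codimension at least $n$. So the bad cone has codimension at least $n$. Since $K$ is infinite, there is an $n$-dimensional subspace $V\subseteq K^p\otimes H^0(A)$ such that $V\otimes\overline K$ meets this cone only in $0$.

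Put $D_j=\wedge^jK^p\otimes H^0(A^{j+1})$ for $0\le j\le p$. Multiplication makes $D$ a module over $\wedge V$. For $v\ne0$, the complex $(D,v)$ consists of the global sections of the Koszul complex
\[0\to A\to K^p\otimes A^2\to\cdots\to\wedge^pK^p\otimes A^{p+1}\to0\]
of $v$. As $v$ is not bad, this complex of sheaves is exact except at its last term. Its terms have no higher cohomology, so $H^a(D,v)=0$ for $a<p$. Now apply Lemma~\ref{crit}.
\end{proof}

\begin{rmk}
Take $X=\PP^{p-1+r}$ and $A=\cO(a)$, with $r,a\ge1$. The ranks in question are at least $\binom{a+r}{r}$, so we may take $a=O(n^{1/r})$. The Betti numbers are then $O(n^{1+(p-1)/r})$. Since $r$ is arbitrary, Theorem~\ref{main}(b) gives $b_i(k,p)=k^{1+o(1)}$ for fixed $i<p$ over every infinite field.
\end{rmk}

To reach linear growth we need varieties without curves of small degree. Let $(X,L)$ be a very general complex abelian variety of dimension $p$ with a polarization of type $(1,\dots,1,N)$. We use the following facts from \cite{BL}.
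\begin{enumerate}
\item The self-intersection number of $L$ is $p!\,N$. For $j\ge1$, the bundle $L^j$ has no higher cohomology and $h^0(L^j)=j^pN$.
\item The bundle $\cL=L^2$ is base point free.
\item (Mattuck's theorem.) Every rational Hodge class in $H^{2j}(X)$ is a multiple of $c_1(L)^j$.
\end{enumerate}
In a symplectic basis, $c_1(L)^{p-1}/(p-1)!$ has coefficients $N,\dots,N,1$ up to sign. So it is a primitive integral class, and its product with $c_1(L)$ is $pN$. If $Y\subseteq X$ is irreducible of dimension $d\ge1$, then by (3) the class $[Y]\,c_1(L)^{d-1}$ is a positive integer multiple of it. Measuring degrees with respect to $\cL$, we get
\begin{equation}\label{degree}
\deg Y\ge pN,\qquad\text{while}\qquad\deg X=2^pp!\,N.
\end{equation}
This divisibility argument is well known (cf.\ \cite{Debarre}). We turn it into a statement about linear spans by differentiating sections along subvarieties, a method borrowed from the theory of zero estimates (cf.\ \cite{Philippon}).

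\begin{lem}\label{span}
Let $a=2^pp!$. For every irreducible curve $C\subseteq X$, the restriction $H^0(X,\cL^{a+1})\to H^0(C,\cL^{a+1}|_C)$ has rank at least $N/\binom{a+p}{p}$.
\end{lem}

\begin{proof}
Write $\partial^\alpha$ for the monomials in a basis of the translation invariant vector fields. Fix $0\ne\theta\in H^0(\cL)$. For an irreducible subvariety $Y$, let $\mu(Y)$ be the order of $\theta$ in the local ring $\cO_{X,Y}$. Equivalently, $\mu(Y)$ is the least $|\alpha|$ such that, in a local trivialization, $\partial^\alpha\theta$ does not vanish on $Y$. We claim that $\mu(C)\le a$.

We build a chain $X=Y_0\supset Y_1\supset\cdots$ of irreducible subvarieties containing $C$, starting from $\mu(Y_0)=0$. Suppose that $\mu(Y_t)<\mu(C)$. Choose $\alpha$ with $|\alpha|=\mu(Y_t)$ such that $\partial^\alpha\theta$ does not vanish on $Y_t$. All derivatives of lower order vanish on $Y_t$, so by the Leibniz rule the local functions $\partial^\alpha\theta|_{Y_t}$ glue to a nonzero section of $\cL|_{Y_t}$. This section vanishes on $C$. Let $Y_{t+1}$ be a component of its divisor that contains $C$, and put $\delta_t=\mu(Y_{t+1})-\mu(Y_t)\ge0$.

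The function $\partial^\alpha\theta$ lies in the $\delta_t$th power of the maximal ideal of $\cO_{X,Y_{t+1}}$. So $Y_{t+1}$ has multiplicity at least $\max(1,\delta_t)$ in the divisor, and
\[\max(1,\delta_t)\deg Y_{t+1}\le\deg Y_t.\]
The degrees in the chain are therefore nonincreasing, and \eqref{degree} gives $\delta_t\le2^p(p-1)!$. After at most $p-1$ steps we reach a subvariety with $\mu(Y_t)=\mu(C)$. Summing the $\delta_t$ proves the claim.

Now choose $s\in H^0(\cL)$ not vanishing on $C$. For $|\alpha|\le a$, the quotient rule shows that $s^{a+1}\partial^\alpha(\theta/s)$ is a global section of $\cL^{a+1}$ on $X$. By the claim, the linear map
\[\theta\mapsto\bigl(s^{a+1}\partial^\alpha(\theta/s)|_C\bigr)_{|\alpha|\le a}\]
is injective on $H^0(\cL)$. There are $\binom{a+p}{p}$ indices $\alpha$ and $h^0(\cL)\ge N$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
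First let $K=\C$. Put $a=2^pp!$ and $N=(p+k)\binom{a+p}{p}$, and let $A=\cL^{a+1}$. Every subvariety of $X$ of codimension at most $p-1$ contains a curve. So Lemma~\ref{span} verifies the hypothesis of Proposition~\ref{koszul}. The resulting module has
\[\beta_i(M)=\binom pi\bigl(2(a+1)(p-i+1)\bigr)^pN,\]
and we may take $C_p=\bigl(4(a+1)(p+1)\bigr)^p\binom{a+p}{p}$.

For fixed dimensions, the $E$-module structures $D$ with $Z_j(D)\subseteq\{0\}$ for all $j<p$ form a constructible set defined over $\mathbb Q$. We have shown that it has a complex point. It therefore has a point over every algebraically closed field of characteristic $0$, and Lemma~\ref{crit} applies there.
\end{proof}

\section{A Lower Bound for Linear Strands}\label{lower}

In Sections~\ref{lower}--\ref{third}, $M$ is a $k$th syzygy module of initial degree $0$ in any number $n$ of variables, $p\ge1$, and $0\ne z\in T_p$. Extending the field changes neither the Betti numbers nor the syzygy property, so we assume that $K$ is algebraically closed.

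For $m\in M$ and $v\in V$, let $m|_v$ be the image of $m$ in the fiber of $M$ at the point $v$. By \eqref{cycle},
\begin{equation}\label{vanish}
t(v)|_v=0\qquad\text{for all }t\in T_1\text{ and }v\in V.
\end{equation}
We need the order ideal theorem of Evans--Griffith. Write $M^*=\Hom_S(M,S)$.

\begin{thm}[{\cite{EG}, \cite[Section 9.5]{BH}}]\label{order}
If $m$ is a homogeneous minimal generator of a $k$th syzygy module $M$, then the ideal $\{g(m)\mid g\in M^*\}$ is the unit ideal or has height at least $k$.
\end{thm}

The next lemma is a version of their syzygy theorem for a single linear relation.

\begin{lem}\label{rank}
If $0\ne t\in T_1$, then the submodule of $M$ generated by $t(V)$ has rank at least $k$.
\end{lem}

\begin{proof}
We may assume $k\ge1$. By \eqref{cycle}, a $K$-basis of $t(V)$ is linearly dependent over $S$. Let $m_0,\dots,m_r$ be a minimal dependent subset, with relation $\sum h_am_a=0$ and $h_0\ne0$. It suffices to show that $r\ge k$.

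Choose $v$ with $h_0(v)\ne0$, and put $c_a=h_a(v)/h_0(v)$. The element $m=\sum c_am_a$ of $M_0$ is nonzero, so it is a minimal generator. We have
\[h_0m=\sum_{a=1}^r(c_ah_0-h_a)m_a.\]
In the local ring at $v$, the order ideal of $m$ thus lies in a proper ideal with $r$ generators. Its height is at most $r$ by Krull's theorem, and Theorem~\ref{order} gives $r\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Choose general vectors $v_1,\dots,v_p,w_1,\dots,w_k$ in $V$. Then $z(v_1,\dots,v_p)\ne0$. Moreover, for each $c\in\{1,\dots,p\}$ the $k$ elements
\begin{equation}\label{indep}
z(v_1,\dots,\widehat{v_c},\dots,v_p,w_b)|_{v_c}\qquad(1\le b\le k)
\end{equation}
are linearly independent. Indeed, Lemma~\ref{rank} applies to $t=z(v_1,\dots,\widehat{v_c},\dots,v_p,-)$. It shows that $t(w_1),\dots,t(w_k)$ are independent over $S$, hence independent in a general fiber.

For $A\subseteq\{1,\dots,p\}$, let $v_A\in E$ be the product of the $v_a$ with $a\in A$. Fix $1\le j\le p$. We claim that the elements
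\[v_Az\quad(|A|=j),\qquad v_Aw_bz\quad(|A|=j-1,\ 1\le b\le k)\]
are linearly independent in $T_{p-j}$.

Suppose given a linear relation among them. Fix $A_0$ with $|A_0|=j-1$, and choose $c\notin A_0$. Contract the relation with the $p-j$ vectors $v_a$, $a\notin A_0\cup\{c\}$, and pass to the fiber at $v_c$. The terms with $A\not\subseteq A_0\cup\{c\}$ vanish because $z$ is alternating. The terms with $c\in A$ vanish by \eqref{vanish}. What remains is a relation among the elements \eqref{indep}, so each $v_{A_0}w_bz$ has coefficient $0$. As $A_0$ was arbitrary, the relation involves only the $v_Az$. Contracting with the $v_a$, $a\notin A$, shows that the coefficient of $v_Az$ is also $0$.

This proves the claim, so $\dim T_{p-j}\ge\binom pj+k\binom p{j-1}$. Now put $j=p-i$. The case $i=p$ is trivial.
\end{proof}

The case $j=1$ of the claim also shows that $n\ge p+k$.

\section{Herzog's Conjecture for Second Syzygies}\label{second}

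In this section $K$ has characteristic $0$ and $k=2$, so $M$ is reflexive. We show that an unexpected relation among the values of $z$ would force $M$ to have an element of degree $-1$. Step 2 below is modeled on Bott's connection on the normal bundle of a foliation.

\begin{prop}\label{key}
For a general pair $(U,v)$, where $U\subseteq V$ has dimension $p+2$ and $0\ne v\in U$, the map $z\colon v\wedge^{p-1}U\to M_0$ is injective.
\end{prop}

\begin{proof}
The pairs form an irreducible variety on which injectivity is an open condition. So we suppose that it fails for every pair.

Since $M$ is torsion free, we can choose a basis $e_1,\dots,e_{p+1},e'_1,\dots,e'_r$ of $V$ and a homogeneous $g_0\in M^*$ such that
\begin{equation}\label{choice}
\text{the polynomial }g_0(z(e_1,\dots,e_p))\text{ does not vanish on }U_0=\langle e_1,\dots,e_{p+1}\rangle.
\end{equation}
Here $r\ge1$ because $n\ge p+2$. Call the dual basis $x_1,\dots,x_{p+1},y_1,\dots,y_r$.

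\emph{Step 1: the subspaces $U$ containing $U_0$.}
Let $R=S[t]$, and define $\psi\colon S\to R$ by $\psi(x_a)=x_a$ and $\psi(y_b)=ty_b$. We also write $x_{p+2}$ for $t$. Let $H$ be the free $R$-module with basis $u_1,\dots,u_{p+2}$, and put $\eta=\sum_{a=1}^{p+2}x_au_a$. Define $\iota\colon H\to V\otimes R$ by
\[\iota(u_a)=e_a\quad(a\le p+1),\qquad\iota(u_{p+2})=\sum_by_be'_b.\]
Then $\iota(\eta)=\psi(\eps)$. Let $J$ be the kernel of
\[\tilde z=z\circ\wedge^p\iota\colon\wedge^pH\to M_0\otimes_KR.\]
For $u=\sum c_au_a\in H$, let $\partial_u=\sum_{a=1}^{p+2} c_a\,\partial/\partial x_a$ act on tensors coefficientwise. Then $\partial_u\eta=u$. The matrix of $\tilde z$ involves only the $y_b$, so $\partial_uJ\subseteq J$.

At a point with $y\ne0$ and $(x,t)\ne0$, the pair $(\iota(H),\iota(\eta))$ specializes to a pair $(U,v)$ as in the statement. By our supposition, the generic rank of $f\mapsto\tilde z(\eta\wedge f)$ is then less than the rank of $\eta\wedge^{p-1}H$. So $J$ contains a nonzero element of $\eta\wedge^{p-1}H$. We identify $f\in\wedge^pH$ with the alternating bilinear form $(u,u')\mapsto\det(u\wedge u'\wedge f)$ on $H$. We have shown that
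\[\Sigma=\{\alpha\in J\mid\alpha(\eta,-)=0\}\ne0.\]

For $g\in M^*$, let $\omega_g\colon\wedge^pH\to R$ be the composite of $\tilde z$ with the $R$-linear extension of $\psi g\colon M_0\to R$. It vanishes on $J$, and $\omega_g(\eta\wedge-)=0$ by \eqref{cycle}. By exactness of the Koszul complex on $x_1,\dots,x_{p+2}$, there is $w\in H$, unique modulo $R\eta$, with
\begin{equation}\label{lift}
\omega_g=\det(\eta\wedge w\wedge-).
\end{equation}
Let $N\subseteq H$ be generated by $\eta$ and all these $w$, as $g$ varies. Then
\begin{equation}\label{orth}
\alpha(\eta,w)=0\qquad\text{for all }\alpha\in J\text{ and }w\in N.
\end{equation}

\emph{Step 2: there is an $R$-linear map $\lambda\colon N\to R$ with $\lambda(\eta)=1$.}
Let
\[P=\{w\in H\mid\alpha(w,-)=0\text{ for all }\alpha\in\Sigma\}.\]
Since $\Sigma\ne0$, the module $Q=H/P$ is torsion free of positive rank. For $\alpha\in\Sigma$ and $u\in H$, differentiating $\alpha(\eta,-)=0$ gives
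\begin{equation}\label{diff}
(\partial_u\alpha)(\eta,-)=-\alpha(u,-).
\end{equation}
As $\partial_u\alpha\in J$, equations \eqref{orth} and \eqref{diff} show that $N\subseteq P$. Equation \eqref{diff} also shows that $\partial_u\alpha\in\Sigma$ when $u\in P$. For $u,w\in P$, differentiating $\alpha(w,-)=0$ therefore gives
\[\alpha(\partial_uw,-)=-(\partial_u\alpha)(w,-)=0,\]
so $\partial_uw\in P$.

Consequently, for each $w\in P$ the $R$-linear map $u\mapsto\partial_uw$ induces an endomorphism $\Delta_w$ of $Q$. For $c\in R$ we have $\partial_u(cw)=c\,\partial_uw+(\partial_uc)w$, and the last term lies in $P$. So $w\mapsto\Delta_w$ is $R$-linear. Also $\Delta_\eta$ is the identity. By the Cayley--Hamilton theorem $\Delta_w$ is integral over $R$. Its trace, computed over the fraction field, is thus integral over $R$, and hence lies in $R$. We set $\lambda(w)=\tr(\Delta_w)/\rank Q$.

\emph{Step 3: an element of degree $-1$.}
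Give $R$ and $H$ the bigrading with
\[\deg x_a=(1,0),\quad\deg u_a=(0,0)\qquad(a\le p+1),\]
\[\deg t=(1,-1),\qquad\deg y_b=\deg u_{p+2}=(0,1).\]
Then $\deg\eta=(1,0)$, and $\psi$ maps $S_d$ bijectively onto $R_{(d,0)}$. Let $g\in M^*$ have degree $d$. Equation \eqref{lift} prescribes $\eta\wedge w$, and this bivector has bidegree $(d,1)$. So $w$ can be chosen of bidegree $(d-1,1)$. In particular $N$ is bigraded, and we may replace $\lambda$ by its component of bidegree $(-1,0)$.

Let $w_g$ be the unique solution of \eqref{lift} with $\lambda(w_g)=0$. It has bidegree $(d-1,1)$, it is additive in $g$, and $w_{sg}=\psi(s)w_g$ for $s\in S$. Its coefficient at $u_{p+2}$ has bidegree $(d-1,0)$, so it equals $\psi(h(g))$ for a unique $h(g)\in S_{d-1}$. Thus $h\colon M^*\to S$ is an $S$-linear map of degree $-1$. But $(M^{**})_{-1}=M_{-1}=0$, so $h=0$.

Finally, evaluate \eqref{lift} for $g_0$ on $u_1\wedge\cdots\wedge u_p$. Writing $w_{g_0}=\sum c_au_a$, we have $c_{p+2}=0$, and so
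\[\psi\bigl(g_0(z(e_1,\dots,e_p))\bigr)=\pm(x_{p+1}c_{p+2}-tc_{p+1})=\mp\,tc_{p+1}.\]
Setting $t=0$ contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(b)]
Let $U$ be general of dimension $p+2$, and let $0\ne f\in\wedge^jU$ with $j\le p-1$. For general $v\in U$, some multiple of $f$ is a nonzero element of $v\wedge^{p-1}U$. So $fz\ne0$ by Proposition~\ref{key}. For $i\ge1$ this gives $\dim T_i\ge\binom{p+2}{p-i}=\binom{p+2}{i+2}$.

Now let $(U,v)$ be general, and consider the map $m\mapsto m|_v$ on $M_0$. By \eqref{vanish} and Proposition~\ref{key}, its kernel has dimension at least $\dim v\wedge^{p-1}U=\binom{p+1}{2}$. By Lemma~\ref{rank}, its image has dimension at least $2$. Hence $\dim T_0\ge\binom{p+1}2+2$. The module in Remark~\ref{classical}(2) attains all these bounds at once.
\end{proof}

\section{Herzog's Conjecture for $i=p-2$}\label{third}

We keep $K$ of characteristic $0$ and let $k$ be arbitrary. The following statement plays the part that the generalized Castelnuovo--de Franchis theorem plays in \cite{GA}.

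\begin{prop}\label{decomp}
If $U\subseteq V$ is a general subspace of dimension $q=p+k$, then $z(v_1,\dots,v_p)\ne0$ for all linearly independent $v_1,\dots,v_p\in U$.
\end{prop}

\begin{proof}
This is clear for $k=0$, so let $k\ge1$. Splice a finite free resolution of $M$ with the sequence $0\to M\to F_{k-1}\to\cdots\to F_0$. We obtain a finite free resolution $(F,d)$ of a module $N$. The Koszul complex of a free module is exact in positive degrees, so there are $z_t\in\wedge^{p+t}W\otimes F_{k-t}$ for $1\le t\le k$ with
\[\partial z_1=z,\qquad\partial z_{t+1}=dz_t.\]
The image of $z_k$ in $\wedge^qW\otimes N$ represents the class corresponding to $z$ under $\tor_p(M,K)\cong\tor_q(N,K)$. So it is not a boundary.

Let $G$ be the Grassmannian of $q$-dimensional subspaces of $V$, with tautological subbundle $\cU$. Put $\cA=\wedge^q\cU^*\otimes\Sym\cU^*$, a sheaf of $S$-modules. By Bott's theorem and Pieri's formula \cite{Weyman}, $\cA$ has no higher cohomology, and restriction induces an isomorphism
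\[(\wedge^qW\otimes S)/\partial(\wedge^{q+1}W\otimes S)\cong H^0(G,\cA).\]
Hence $\mathbb H^0(G,\cA\otimes_SF)=(\wedge^qW\otimes N)/\partial(\wedge^{q+1}W\otimes N)$, and $z_k$ defines a nonzero class $\sigma$ in this group.

Suppose the proposition fails. Then the projective variety of flags $\Pi\subset U$ with $\dim\Pi=p$ and $z(\wedge^p\Pi)=0$ maps onto $G$. By cutting it down and resolving singularities, we get a generically finite surjection $\pi\colon B\to G$ from a smooth projective variety, and a rank $p$ subbundle $\Pi\subset\cU_B=\pi^*\cU$ with $z(\wedge^p\Pi)=0$. In characteristic $0$ the trace splits $\cO_G\to R\pi_*\cO_B$. By the projection formula, $\pi^*\sigma\ne0$.

Let $\cY=(\cU_B/\Pi)^*\subset\cU_B^*$, a subbundle of rank $k$. Let $\mathcal C$ be the total complex of
\[\wedge^p\Pi^*\otimes\wedge^\bullet\cY\otimes\Sym\cU_B^*\otimes_SF_{\le k-1}.\]
The Koszul complex $\wedge^\bullet\cY\otimes\Sym\cU_B^*$ resolves $\Sym\Pi^*$. So $\mathcal C$ is quasi-isomorphic to a complex in homological degrees at most $k-1$, and $\mathbb H^{-k}(B,\mathcal C)=0$.

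Restrict $z_t$ to $\cU_B$ and contract with $\wedge^p\Pi$. This gives a global section $\zeta_t$ of
\[\wedge^p\Pi^*\otimes\wedge^t\cY\otimes\Sym\cU_B^*\otimes_SF_{k-t}.\]
We have $\partial\zeta_{t+1}=\pm d\zeta_t$, and $\partial\zeta_1=0$ because $z(\wedge^p\Pi)=0$. With suitable signs, the $\zeta_t$ therefore form a cycle of homological degree $k$ in $\mathcal C$, and its class in hypercohomology is zero. Projection onto the terms containing $\wedge^k\cY$, followed by the inclusion $F_{\le k-1}\subseteq F$, is a chain map $\mathcal C\to(\pi^*\cA\otimes_SF)[k]$. It sends this cycle to $\pm\zeta_k$, which represents $\pm\pi^*\sigma$. Thus $\pi^*\sigma=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(c)]
Take $U$ as in Proposition~\ref{decomp}, and let $I$ be the kernel of the map $\wedge^2U\to T_{p-2}$, $f\mapsto fz$. Suppose that $I$ contains a bivector $f=\sum_{a=1}^ru_au'_a$ of rank $2r$, with $1\le r\le p-1$. Then $z$ is killed by
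\[u_1\cdots u_{r-1}f=u_1\cdots u_ru'_r,\]
a nonzero product of at most $p$ vectors of $U$. This contradicts Proposition~\ref{decomp}. So $I$ meets the cone of bivectors of rank at most $2p-2$ only in $0$. That cone is all of $\wedge^2U$ if $k\le p-1$, and it has codimension $\binom{k-p+2}{2}$ if $k\ge p$. The lower bounds follow.

They are attained by Remark~\ref{classical}(1) for $k\le p-1$, by Theorem~\ref{examples} for $k=p$, and by Remark~\ref{classical}(3) for $p=2$.
\end{proof}

\section{An Example}

We compare the bounds for $p=4$, the case computed in \cite{McC}. For second syzygies the minimum is now known in every position. For fourth syzygies we list the smallest Betti numbers obtained in \cite{McC}, together with the best lower bounds proved here.
\[
\begin{tabular}{l|ccccc}
 &0&1&2&3&4\\
\hline
$k=2$, Herzog's numbers&15&20&15&6&1\\
$k=2$, minimum&12&20&15&6&1\\
\hline
$k=4$, Herzog's numbers&70&56&28&8&1\\
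$k=4$, example in \cite{McC}&32&48&27&8&1\\
$k=4$, lower bound&17&28&27&8&1
\end{tabular}
\]
In particular, the entry $27$ cannot be lowered. As $k$ grows, Herzog's numbers in positions $0$, $1$, $2$ have degrees $4$, $3$, $2$ in $k$, while all three minima are linear in $k$.

For $p\le4$, Theorems~\ref{main} and~\ref{range} decide each of Herzog's inequalities for every $k$. The first undecided case is $(k,p,i)=(3,5,2)$. A positive answer to the following question would complete the classification.

\begin{qst}
In characteristic $0$, is $b_i(k,p)=\binom{p+k}{i+k}$ whenever $i\ge k-1$?
\end{qst}

\end{document}
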